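# Finite-size Scaling of Four-dimensional O($n$) Systems beyond the Leading Logarithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** At the upper critical dimensionality $d_c=4$, corrections to the finite-size scaling of O($n$) systems decay only as powers of $(\ln L)^{-1/2}$, with $L$ the linear size. Lv, Xu, Sun, Chen and Deng conjectured that the first correction comes from a Gaussian term added to the free energy. Rigorous work has since established the leading order. Here we go three orders further for the weakly coupled $n$-component $|\varphi|^4$ model on four-dimensional tori, for every $n\ge1$. We prove an explicit scaling form for the field-dependent free energy, valid throughout the critical window with error $O((\ln L)^{-2+\epsilon})$. It gives closed expressions for the subleading amplitudes of the susceptibility, the two-point correlation, the Binder cumulant and the fluctuations at non-zero Fourier modes. For this model the conjectured two-term laws for the susceptibility and the correlation are confirmed, while the additive form of the free energy is disproved.

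## I. Introduction

Spin systems with O($n$) symmetry describe uniaxial magnets ($n=1$), superfluids ($n=2$) and isotropic magnets ($n=3$). Their upper critical dimensionality is realized at three-dimensional quantum critical points. A standard lattice representative is the $|\varphi|^4$ model
$$
\mathcal H=\sum_{\bf r}\Big[\tfrac12\varphi_{\bf r}\cdot(-\Delta\varphi)_{\bf r}+\tfrac{\nu}{2}|\varphi_{\bf r}|^2+\tfrac{\lambda_{\rm B}}{4}|\varphi_{\bf r}|^4\Big], \tag{1}
$$
with $\varphi_{\bf r}\in\mathbb R^n$ on a periodic 4d hypercubic lattice of side $L$. The $n$-vector model of unit spins is its strong-coupling limit.

Let $\mathcal M_{\bf k}=\sum_{\bf r}\varphi_{\bf r}e^{i{\bf k\cdot r}}$ and $\mathcal M=\mathcal M_0$, and let $t=\nu-\nu_c$ be the distance from criticality. Finite-size scaling (FSS) is studied through the free energy density $f(t,h)=-L^{-4}\ln\int e^{-\mathcal H+h\cdot\mathcal M}d\varphi$ and the observables
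$$
\chi_{\bf k}=L^{-4}\langle|\mathcal M_{\bf k}|^2\rangle,\qquad Q=\frac{\langle|\mathcal M|^2\rangle^2}{\langle|\mathcal M|^4\rangle},\qquad g({\bf r},L)=\langle\varphi_0\cdot\varphi_{\bf r}\rangle .
$$

Multiplicative logarithms in the FSS were predicted in Refs. [2,3]. Lv *et al.* [1] proposed that the singular part of $f$ also contains a Gaussian term,
$$
L^4f=\tilde f_0(tL^2,hL^3)+\tilde f_1\big(tL^2(\ln L)^{\hat y_t},\,hL^3(\ln L)^{1/4}\big),\qquad \hat y_t=\frac{4-n}{2n+16}. \tag{2}
$$
They fitted critical Monte Carlo data for the $n$-vector model to
$$
\frac{\chi_0}{L^2}=q_1\sqrt{\ln L}+q_2,\qquad L^2g(L/2,L)=v_1\sqrt{\ln L}+v_2,\qquad Q=Q_c+\frac{b}{\sqrt{\ln L}}+c\,\frac{\ln\ln L}{\ln L}, \tag{3}
$$
treating the amplitudes as non-universal. The term $q_2$ proved indispensable for recovering the exponent of the logarithm. Further simulations for $n=1$ appear in Ref. [4].

The leading order has since become a theorem at weak coupling. Michta, Park and Slade [5] and Park and Slade [6] treated the hierarchical model. For model (1) at $t=0$, Park [7] proved that the magnetization has a quartic limit law, that non-zero modes are asymptotically Gaussian, and that $g$ has a plateau of height $L^{-2}\sqrt{\ln L}$. His statements carry a relative error $o(1)$. They therefore neither determine $q_2$, $v_2$, $b$ and $c$ nor test (2).

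Formal theory goes further. Integrating out the non-zero modes gives an expansion in the square root of the coupling, whose first term shifts the temperature [8]. Luijten and Blöte [9] related such a shift to $(\ln L)^{-1/2}$ corrections at $d_c$. The order-parameter distribution has also been computed to two loops in $4-\varepsilon$ dimensions [10] and at $n=\infty$ [11].

In this work we prove an expansion of this type for model (1) at finite $n$, through relative order $(\ln L)^{-3/2}$. The separation of the zero mode is taken from Ref. [8], and the renormalization-group (RG) map from Bauerschmidt, Brydges and Slade [12–14]. The new step is to stop the flow at the length $L/(\ln L)^{1/4}$. There the non-perturbative remainder is of relative order $(\ln L)^{-2+\epsilon}$, and the remaining scales can be integrated at once.

## II. Summary of main findings

As in Refs. [7,12], we fix $n\ge1$, a sufficiently large integer $\ell$ and then a sufficiently small $\lambda_{\rm B}>0$, and let $L=\ell^N\to\infty$. The critical point $\nu_c$ is that of Ref. [12]. The constant $A$ is the amplitude in the critical law $g({\bf r},\infty)\sim nA/(4\pi^2r^2)$ [15]. We write $\tilde O(u^a)$ for a quantity that is $O(u^{a-\epsilon})$ for every $\epsilon>0$. Constants never depend on $L$.

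Let $G$ be the zero-mean Green function of $-\Delta$ on the unit torus $\square=[-\frac12,\frac12]^4$, and let $G_0(\rho)=1/(4\pi^2|\rho|^2)$. Three numbers enter:
$$
\begin{gathered}
\alpha=\lim_{\rho\to0}(G_0-G)=\frac{2\ln2}{\pi^2},\qquad \kappa=\frac{5(n+26)\zeta(3)}{1536\pi^4},\\
\sigma=\int_\square\big(G^3-G_0^3+3\alpha G^2\big)-\int_{\mathbb R^4\setminus\square}G_0^3 .
\end{gathered}\tag{4}
$$
Both integrals converge absolutely.

**Theorem.** *Fix $T$ and let $|t|L^2(\ln L)^{\hat y_t}\le T$. There are a constant $c_0>0$ and functions $u,Z,\tau$ of $(t,L)$ with*
$$
\frac1u=\frac{n+8}{8\pi^2}\ln L+O(\ln\ln L),\quad Z=A[1+O(u)],\quad \tau=c_0\,tL^2u^{-\hat y_t}[1+\tilde O(u)], \tag{5}
$$
*for which the following holds uniformly in $t$. Let $\langle\cdot\rangle_U$ be the average over $x\in\mathbb R^n$ with weight $e^{-U}$, where*
$$
U(x)=\tfrac14|x|^4+\tfrac s2|x|^2+\kappa u^{3/2}|x|^6,\qquad s=\tau-(n+2)\big(\alpha u^{1/2}+2\sigma u^{3/2}\big). \tag{6}
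$$

*(i) For bounded $H=Z^{1/2}u^{-1/4}L^3h$,*
$$
L^4[f(t,0)-f(t,h)]=\ln\langle e^{H\cdot x}\rangle_U+\tilde O(u^2). \tag{7}
$$
*The formula may be differentiated any number of times in $H$.*

*(ii) For fixed $p=L{\bf k}\in2\pi\mathbb Z^4\setminus\{0\}$,*
$$
\frac{\chi_{\bf k}}{ZL^2}=\Big\langle\frac1{p^2+u^{1/2}(s+3|x|^2)}+\frac{n-1}{p^2+u^{1/2}(s+|x|^2)}\Big\rangle_U+\tilde O(u^{3/2}). \tag{8}
$$

*(iii) At $t=0$, uniformly in torus distances $r\ge L/(\ln L)^{1/4}$,*
$$
g({\bf r},L)=L^{-4}\chi_0+nAL^{-2}\big[G({\bf r}/L)+\tilde O(u^{1/2})\big]. \tag{9}
$$

Let $Q_c=4\Gamma(\frac{n+2}4)^2/[n\Gamma(\frac n4)^2]$ be the complete-graph value of $Q$. At criticality the theorem has the following consequences.

- The first two laws in (3) hold with error $O((\ln L)^{-1/2+\epsilon})$, and
$$
\begin{gathered}
q_1=v_1=A\sqrt{\frac{n(n+8)Q_c}{8\pi^2}},\qquad q_2=A\,n(n+2)(1-Q_c)\frac{\ln2}{\pi^2},\\
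v_2=q_2+nA\,\frac{\pi-2\ln2}{8\pi^2}.
\end{gathered}\tag{10}
$$
All ratios of these amplitudes are independent of the coupling.

- The Binder cumulant obeys
$$
Q=Q_c+\frac b{\sqrt{\ln L}}+\frac{b'}{\ln L}+O\Big(\frac{\ln\ln L}{(\ln L)^{3/2}}\Big), \tag{11}
$$
where $b$ and $b'$ depend only on $n$ and are given in (24). In particular, $c=0$ in (3).

- The non-zero modes carry a correction of relative order $(\ln L)^{-1/2}$, given in (25).

- No continuous functions $\tilde f_0,\tilde f_1$ make (2) correct at relative order $(\ln L)^{-1/2}$.

## III. Analytical results and finite-size scaling analyses

Rescale $\varphi\to A^{1/2}\varphi$, so that $e^{-\mathcal H}=e^{-(\varphi,-\Delta\varphi)/2}e^{-V_0}$ with $V_0$ local. In this section lengths are divided by $L$ and fields are multiplied by $L$. We write $\rho={\bf r}/L$ and $\int=L^{-4}\sum_{\bf r}$, and $\hat p^2$ is the symbol of $-\Delta$.

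At scale $j$, with $\delta=\ell^j/L$, the free weight is represented by $\varphi=y+\psi+\xi$. The constant $y$ has Lebesgue measure. The Gaussian field $\xi$ has a covariance $w$ of range less than $\delta$. The independent Gaussian field $\psi$ has no zero mode, and its covariance satisfies $0\le\hat\Gamma(p)=\hat p^{-2}-\hat w(p)\le\hat p^{-2}$. The symbols $\mathbb E$, $\mathbb P$ and $\|\cdot\|_q$ refer to $\psi$.

The RG integrates out $\xi$. With $\phi=y+\psi$, it produces
$$
V(\phi)=\int\Big[\frac\lambda4|\phi|^4+\frac{\mu}{2\delta^2}|\phi|^2+\frac z2|\nabla\phi|^2\Big],\qquad \mu,z=O(\lambda),
$$
together with a second-order polynomial $W$ and a remainder, described in Sec. V A. We stop at a scale where
$$
\delta^4\asymp\lambda ,
$$
and put $x=\lambda^{1/4}y$ and $\gamma=\frac{n+2}{n+8}=\frac12-\hat y_t$. Two lemmas are proved in Sec. V.

**Lemma 1.** *If $\delta^4/\lambda$ is below a small constant depending on $T$, the flow reaches scale $j$ throughout the window, and $1/\lambda=\frac{n+8}{8\pi^2}\ln L+O(\ln\ln L)$. Moreover,*
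$$
\mu(t)-\mu(0)=c_0\,t\,\ell^{2j}\lambda^\gamma[1+O(\lambda)],
$$
*and the corresponding changes of $\lambda$ and $z$ are $O(\lambda|\mu(t)-\mu(0)|)$.*

**Lemma 2.** *Suppose that the flow reaches a scale with $\delta^4\asymp\lambda$, and fix any $J>0$.*

*(a) Up to a constant factor, the weight of $(y,\psi)$ relative to $dy\,\mathbb P(d\psi)$ is $e^{-V}(1+W)+\mathcal R$. Here $\|e^{-V}\|_4=\tilde O(1)e^{-J|x|}$ for all $x$, and $\|\mathcal R\|_4=\tilde O(\lambda^2)e^{-J|x|}$ for $|x|\le1/\lambda$.*

*(b) The region $|x|>1/\lambda$ contributes less than any power of $1/L$ to the averages of $e^{J|x|}$, $|\hat\psi_p|^2$ and $\varphi_0\cdot\varphi_{\bf r}$.*

*(c) Let $t=0$ and $r\ge C\ell^j$. Inserting $\varphi_0\cdot\varphi_{\bf r}$ changes the weight in (a) to $\phi_0\cdot\phi_{\bf r}\,e^{-V}$, with an error of norm $\tilde O(\lambda^{1/2})e^{-J|x|}$ for $|x|\le1/\lambda$.*

In estimates at fixed $y$ we suppress polynomial factors in $|x|$, since $e^{-J|x|}$ absorbs them.

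### A. Effective potential of the magnetization

Let $\omega=\hat w(0)=O(\delta^2)$. On $\square$ we have (Sec. V A)
$$
\Gamma=\Gamma_\infty+D,\qquad |\nabla^q\Gamma_\infty|\le C_q(|\rho|+\delta)^{-2-q},\qquad D=G-G_0+\omega+O(1/L). \tag{12}
$$
Here $\Gamma_\infty$ is the infinite-lattice Green function minus $w$, and $D$ is even with bounded differences of every order. Hence
$$
I_2=\int\Gamma^2=O(\ln\delta^{-1}),\qquad I_3=\int\Gamma^3=O(\delta^{-2}),\qquad I_\nabla=\int|\nabla\Gamma|^2=O(\delta^{-2}).
$$

Since $\int\psi=0$, Wick ordering gives $V=\mathbb EV+F$, with
$$
\begin{aligned}
\mathbb EV&=\text{const}+\tfrac\lambda4|y|^4+\tfrac m2|y|^2,\\
F&=\int{:}\Big[\tfrac12\psi\cdot(M-z\Delta)\psi+\lambda(y\cdot\psi)|\psi|^2+\tfrac\lambda4|\psi|^4\Big]{:}\,.
\end{aligned}
$$
The constant is $O(1)$, and
$$
m=\mu\delta^{-2}+(n+2)\lambda\Gamma(0),\qquad M=m+\lambda(|y|^2+2yy^{\mathsf T})
$$
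are both $O(\lambda^{1/2})$. Wick's theorem yields
$$
\mathbb EF^2=\tfrac12I_2\operatorname{tr}M^2+zI_\nabla\operatorname{tr}M+2(n+2)\lambda^2I_3|y|^2+\text{const}, \tag{13}
$$
with a constant of order $\lambda^2\delta^{-4}\asymp\lambda$. Thus $\|F\|_2=\tilde O(\lambda^{1/2})$. Gaussian hypercontractivity extends this bound to every $\|F\|_q$.

Next consider $\mathbb EF^3$. The triangle of two-valent vertices equals $\sum_p\hat\Gamma^3\operatorname{tr}(M+z\hat p^2)^3$. Since $\hat p^2\hat\Gamma\le1$, its terms containing $z$ are bounded by multiples of $\lambda^2I_2$, $\lambda^{5/2}\Gamma(0)$ and $\lambda^3|\Delta\Gamma(0)|$.

In the other graphs, a two-valent vertex with its two lines is bounded pointwise by $|M|I_2+|z|I_\nabla=\tilde O(\lambda^{1/2})$. The possible valences are $(2,2,4)$, $(2,3,3)$, $(2,4,4)$, $(3,3,4)$ and $(4,4,4)$. Using $|\Gamma|\le C\delta^{-2}$, these graphs are bounded, up to powers of $I_2$, by $\lambda^2$, $\lambda^2$, $\lambda^{5/2}\delta^{-2}$, $\lambda^{5/2}\delta^{-2}$ and $\lambda^3\delta^{-4}$. All are $\tilde O(\lambda^2)$.

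Finally, $0\le\hat w\le\min(C\delta^2,\hat p^{-2})$ gives $\sum\hat\Gamma^3=\sum_{p\ne0}|p|^{-6}+\tilde O(\delta^2)$. Therefore
$$
\mathbb EF^3=\operatorname{tr}M^3\sum_{p\ne0}|p|^{-6}+\tilde O(\lambda^2). \tag{14}
$$
The sextic part of $\operatorname{tr}M^3$ is $(n+26)\lambda^3|y|^6$. By Sec. V D, the sextic part of $\frac16\mathbb EF^3$ is then $\kappa\lambda^3|y|^6$ to this accuracy.

The polynomial $W$ is a sum of $\delta^{-4}$ local block terms of size $\lambda^2$. By property (R2) of Sec. V A,
$$
\mathbb EW=\text{const}+W_2|y|^2+W_4|y|^4+\tfrac12\omega\lambda^2|y|^6=O(\lambda), \tag{15}
$$
with $W_4=O(\lambda^2)$ and $W_2=O(\lambda^2\delta^{-2})$. The linear Wick component of $W$ vanishes, by translation invariance and $\int\psi=0$. The higher components of two block terms at block distance $d$ are joined by at least two lines, so their covariance is $O(\lambda^4(1+d)^{-4})$. Summation gives $\operatorname{Var}W=\tilde O(\lambda^3)$, and hence $\mathbb E[WF]=\tilde O(\lambda^2)$.

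When $e^{-V}$ is expanded in $F$, the Taylor remainder of order $k$ is at most $|F|^k(e^{-V}+e^{-\mathbb EV})$. Also $e^{-\mathbb EV}\le\mathbb Ee^{-V}$. By Lemma 2(a), the density of $y$ is therefore proportional to
$$
e^{-\lambda|y|^4/4-m|y|^2/2}\big[1+\mathbb EW+\tfrac12\mathbb EF^2-\tfrac16\mathbb EF^3\big]+\tilde O(\lambda^2)e^{-J|x|} \tag{16}
$$
for $|x|\le1/\lambda$. Lemma 2(b) disposes of larger $|x|$.

We must pass from $y$ to $\Phi=\int\varphi=\mathcal M/(A^{1/2}L^3)$. Translation invariance of Lebesgue measure shows that $y$ equals $\Phi$ plus an independent Gaussian of variance $\omega$. For bounded complex $H$,
$$
\langle e^{\lambda^{1/4}H\cdot\Phi}\rangle=e^{-\omega\lambda^{1/2}H\cdot H/2}\langle e^{H\cdot x}\rangle,\qquad \omega\lambda^{1/2}=O(\lambda).
$$
Expand the prefactor to first order and integrate by parts in $y$. Up to $\tilde O(\lambda^2)$, this adds to the bracket in (16) the polynomial
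$$
-\tfrac\omega2\big[(\lambda|y|^2+m)^2|y|^2-(n+2)\lambda|y|^2-nm\big],
$$
which cancels the sextic term of (15).

The bracket is now $1+\tilde O(\lambda)$ and has a negative sextic coefficient. It may be exponentiated at a cost $\tilde O(\lambda^2)$. To that accuracy, $\Phi$ has the generating function of the weight
$$
\exp\big(-\tfrac{\bar u}4|y|^4-\tfrac{\bar r}2|y|^2-\kappa\lambda^3|y|^6\big). \tag{17}
$$
Collecting coefficients from (13)–(15) gives
$$
\begin{aligned}
\bar u&=\lambda-(n+8)\lambda^2I_2-4W_4+4\omega\lambda m+O(\lambda^{5/2}),\\
\bar r&=m-(n+2)\lambda\big(mI_2+zI_\nabla+2\lambda I_3+\omega\big)-2W_2+O(\lambda^{1/2}m^2).
\end{aligned}\tag{18}
$$
Cauchy's formula gives the same accuracy for derivatives in $H$.

### B. Location of the critical window

Let a superscript $\infty$ mean that a quantity is computed with $\Gamma_\infty$ on the infinite lattice. We claim
$$
\begin{aligned}
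I_\nabla-I_\nabla^\infty&=-\alpha+O(\delta^2),\\
I_3-I_3^\infty&=-3\alpha I_2+\sigma+\tilde O(\delta^2),\\
W_2-W_2^\infty&=-2(n+2)\alpha W_4+O(\lambda^2\delta^2).
\end{aligned}\tag{19}
$$

For the first line, write $\hat p^2\hat\Gamma^2=\hat p^{-2}-2\hat w+\hat p^2\hat w^2$. The first term contributes $-\alpha+O(1/L)$ to the difference. The others have finite range, so they contribute only through the omitted zero mode, which gives $2\omega$.

For the second line, use
$$
\Gamma^3-\Gamma_\infty^3-3D(0)\Gamma^2=3\Gamma_\infty^2[D-D(0)]+3\Gamma_\infty D[D-2D(0)]+D^2[D-3D(0)].
$$
Since $D-D(0)=O(|\rho|^2)$, the right side is $O((|\rho|+\delta)^{-2})$. The ball $|\rho|\le\delta$ thus contributes $O(\delta^2)$. Outside it $w=0$, and $\Gamma_\infty$ and $D$ may be replaced by $G_0$ and $G-G_0$ at a total cost $O(\delta^2)$. Subtracting the part of $I_3^\infty$ outside $\square$ produces $\sigma$.

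For the third line, work in block units. Within the range of one block term, $\Gamma-\Gamma_\infty$ equals the constant $\delta^2D(0)$ up to $O(\delta^4)$, differences included. Adding a constant to the covariance convolves $\mathbb EW$ in $y$. To first order it acts as $\frac12D(0)\Delta_y$, and $\frac12\Delta_y|y|^4=2(n+2)|y|^2$.

Now define the bulk mass
$$
m_*=\mu\delta^{-2}+(n+2)\lambda\big[\Gamma_\infty(0)-zI_\nabla^\infty-2\lambda I_3^\infty\big]-2W_2^\infty . \tag{20}
$$
The number $\mu_{*,j}=\delta^2m_*$ does not depend on $L$ at fixed $j$ and $t$. It equals $\mu$, plus a bounded multiple of $\lambda$, plus a bounded quadratic form in $(\lambda,\mu,z)$.

Insert (19) and $D(0)=-\alpha+\omega+O(1/L)$ into (18), and use $m=m_*-(n+2)\alpha\lambda+O(\lambda^{3/2})$ in the higher-order terms. The terms of order $\lambda\omega$ cancel. The coefficient of $-(n+2)\alpha$ becomes
$$
\lambda-(n+2)\lambda^2I_2-6\lambda^2I_2-4W_4-\lambda z ,
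$$
which reproduces $\bar u(1-z)$ up to $O(\lambda^{3/2}|m_*|)+\tilde O(\lambda^{5/2})$. Hence
$$
\bar r=m_*[1+\tilde O(\lambda)]-(n+2)\big[\alpha\bar u(1-z)+2\sigma\bar u^2\big]+\tilde O(\lambda^{5/2}). \tag{21}
$$

It remains to show that $m_*$ is negligible at $t=0$. Given a large $j$, choose $L$ with $\delta^4\asymp\lambda_j$. Stop the flow on this torus once at $j$ and once at $j+1$. The two weights (17) describe the same variable $\Phi$, so their moments $M_k$ of $\lambda_j^{1/4}|y|$ agree to $\tilde O(\lambda^2)$.

For a weight $\exp(-a_4|x|^4/4-a_2|x|^2/2-a_6|x|^6)$, integration by parts gives
$$
a_4M_4+a_2M_2=n-6a_6M_6,\qquad a_4M_6+a_2M_4=(n+2)M_2-6a_6M_8 .
$$
The determinant $M_4^2-M_2M_6$ is bounded away from zero, by the strict Cauchy–Schwarz inequality and compactness. The two values of $a_6$ agree to $O(\lambda^{5/2})$. So the two values of $\bar u$ agree to $\tilde O(\lambda^3)$, and those of $\bar r$ to $\tilde O(\lambda^{5/2})$.

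Since also $z_{j+1}-z_j=O(\lambda^2)$, Eq. (21) implies
$$
|\mu_{*,j}|\le2\ell^{-2}|\mu_{*,j+1}|+\tilde O(\lambda_j^3).
$$
This holds for all large $j$, and the sequence $\mu_{*,j}$ is bounded. Iteration gives $\mu_{*,j}=\tilde O(\lambda_j^3)$. Combining this with Lemma 1, we obtain throughout the window
$$
m_*=c_0\,tL^2\lambda^\gamma[1+O(\lambda)]+\tilde O(\lambda^{5/2}). \tag{22}
$$

Set $u=\bar u/(1+z)^2$ and $Z=A/(1+z)$, and use $\bar u^{1/4}y$ as the variable in (17). Then $1/u=1/\lambda+O(I_2)$. By (21) and (22), $\bar r/\bar u^{1/2}=s+\tilde O(u^2)$, with $\tau$ and $s$ as in (5) and (6). This proves part (i).

### C. Finite-size scaling of the two-point correlation

By Lemma 2, $L^2g({\bf r},L)/A$ equals, up to $\tilde O(\lambda^{1/2})$, the average of $\phi_0\cdot\phi_{\bf r}$ with weight $e^{-V}$. Write
$$
\phi_0\cdot\phi_{\bf r}=|y|^2+y\cdot(\psi_0+\psi_{\bf r})+n\Gamma(\rho)+{:}\psi_0\cdot\psi_{\bf r}{:}\,.
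$$
The first term gives $\chi_0/(AL^2)+\tilde O(\lambda^{1/2})$, by Sec. III A. The second averages to zero at fixed $y$, by translation invariance. The third is $nG(\rho)+O(\delta^2)$, since $w(\rho)=0$.

For the fourth, expand $e^{-F}$ to first order. The linear term is $O(|M|I_2+|z|I_\nabla)$, and the remainder is $\tilde O(\delta^{-2}\lambda)$. Both are $\tilde O(\lambda^{1/2})$, which proves part (iii).

Section V D gives $G(\frac12,0,0,0)=(\pi-2\ln2)/(8\pi^2)$. This expresses $v_1$ and $v_2$ through $q_1$ and $q_2$ as in (10).

### D. Finite-size scaling of the susceptibility and the Binder cumulant

Let $S(s)$ be the mean of $|x|^2$ for the weight $e^{-|x|^4/4-s|x|^2/2}$, and let $\mathcal Q(s)$ be its Binder cumulant. The mean of $|x|^4$ is $n-sS$. Therefore
$$
S'=-\tfrac12(n-sS-S^2),\qquad S(0)=\sqrt{nQ_c},\qquad \mathcal Q=\frac{S^2}{n-sS}. \tag{23}
$$
At $t=0$, part (i) gives
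$$
\chi_0=AL^2\big[S(0)u^{-1/2}-(n+2)\alpha S'(0)+O(u^{1/2})\big].
$$
With (5) and (23), this yields $q_1$ and $q_2$. Likewise $Q=\mathcal Q(s)+O(u^{3/2})$, which is (11) with
$$
b=s_1\sqrt{nQ_c}\Big(1-\frac{n+1}nQ_c\Big),\qquad b'=\frac{s_1^2}2\mathcal Q''(0),\qquad s_1=(n+2)\alpha\sqrt{\frac{8\pi^2}{n+8}}. \tag{24}
$$

**Table I.** Amplitudes from (10) and (24), compared with representative fits of Ref. [1] for the $n$-vector model.

| $n$ | $Q_c$ | $b$ | $b'$ | $q_2/q_1$ | $b$ (fit) | $q_2/q_1$ (fit) |
|---|---|---|---|---|---|---|
| 1 | 0.45695 | 0.0726 | 0.0229 | 0.501 | 0.099 | 0.32 |
| 2 | 0.63662 | 0.0803 | 0.0215 | 0.508 | 0.107 | 0.39 |
| 3 | 0.72948 | 0.0762 | 0.0177 | 0.516 | 0.116 | 0.55 |

We can now test (2). Put $t=0$, $\varepsilon_N=(\ln L)^{-1/4}$ and $h=\varepsilon_NL^{-3}\hat h$, so that $H=H_0[1+o(\varepsilon_N^2)]$ with $H_0\propto\hat h$. Let $\langle\cdot\rangle_0$ refer to the weight $e^{-|x|^4/4}$. Equation (7) becomes
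$$
\begin{gathered}
L^4[f(0,0)-f(0,h)]=\ln\langle e^{H_0\cdot x}\rangle_0+\tfrac12s_1\varepsilon_N^2\Psi(H_0)+o(\varepsilon_N^2),\\
\Psi(H)=\frac{\langle|x|^2e^{H\cdot x}\rangle_0}{\langle e^{H\cdot x}\rangle_0}-\langle|x|^2\rangle_0 .
\end{gathered}
$$
A regular part of $f$ would contribute only $O(L^{-2})$ here.

Suppose that (2) held to this order. The limit $N\to\infty$ identifies the first term with the contribution of $\tilde f_1$. The second term must then be, up to $o(\varepsilon_N^2)$, a function of $\varepsilon_N\hat h$ alone. Since $\varepsilon_{16N}=\varepsilon_N/2$, this forces $\Psi(2H)=4\Psi(H)$. But Laplace's method gives $\Psi(H)\sim|H|^{2/3}$ at large $|H|$, a contradiction.

### E. Finite-size scaling of the fluctuations at non-zero Fourier modes

The interaction depends only on $\varphi$. Gaussian conditioning of $\psi$ on $\varphi$ therefore gives, for $Y=|\hat\psi_p|^2-n\hat\Gamma(p)$,
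$$
\langle Y\rangle=(\hat p^2\hat\Gamma)^2\Big(\frac{\chi_{\bf k}}{AL^2}-\frac n{\hat p^2}\Big).
$$
In the graphs of Sec. III A, $Y$ acts as a two-valent vertex of size $O(1)$ instead of $\tilde O(\lambda^{1/2})$. The same bounds give
$$
\mathbb E[YF]=\hat\Gamma^2\operatorname{tr}(M+z\hat p^2),\qquad \mathbb E[YF^2]=2\hat\Gamma^3\operatorname{tr}M^2+\tilde O(\lambda^{3/2}).
$$
The cubic Taylor remainder and the terms containing $W$ are $\tilde O(\lambda^{3/2})$. Since $\hat\Gamma=p^{-2}+O(\lambda^{1/2})$,
$$
\frac{\chi_{\bf k}}{AL^2}=\frac{n(1-z)}{p^2}-\frac{\langle\operatorname{tr}M\rangle}{p^4}+\frac{\langle\operatorname{tr}M^2\rangle}{p^6}+\tilde O(\lambda^{3/2}).
$$
At this accuracy, $M$ may be replaced by $u^{1/2}(s+|x|^2+2xx^{\mathsf T})$ and the average by $\langle\cdot\rangle_U$. The result is the expansion of (8), which proves part (ii).

At $t=0$, in particular,
$$
\chi_{\bf k}=\frac{nAL^2}{p^2}\Big[1-\frac{n+2}{p^2}\sqrt{\frac{8\pi^2Q_c}{n(n+8)\ln L}}+O\Big(\frac1{\ln L}\Big)\Big]. \tag{25}
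$$

## IV. Discussions

Equation (9) confirms the picture of Ref. [1], in which a Gaussian $r$-dependence sits on top of a plateau. The two are comparable at $r\asymp L/(\ln L)^{1/4}$, in agreement with Refs. [6,7]. However, $G$ has zero mean, so the term $q_2$ has a different origin. The non-zero modes shift the temperature variable of the zero mode. This shift changes the whole magnetization distribution, which is why the first two laws in (3) hold although (2) fails. The distribution first leaves the complete-graph family at order $(\ln L)^{-3/2}$, through the sextic term in (6).

The fits in Table I agree with our values in sign and rough size, but not within their quoted errors. At $L\le96$ the leading term of (5) gives $u^{1/2}>1$, so fits with few terms should be expected to return effective amplitudes.

A sharper test eliminates $u$ in favor of $R=\chi_{\bf k}/\chi_0$ at $|p|=2\pi$. Equations (7) and (8) then determine $Q$ at criticality as a cubic polynomial in $R$, with error $\tilde O(R^4)$ and no adjustable parameter. Its linear coefficient is $8(n+2)Q_c(1-\frac{n+1}nQ_c)\ln2$.

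Our proof requires weak coupling and $L=\ell^N$. For unit-length spins the same formulae are expected from universality, but are not proved here. We have not determined the coefficient of $\ln\ln L$ in $1/u$, nor the $h$-independent part of the free energy, which governs the specific heat.

## V. Method

### A. Renormalization-group input

We use the following results from Sec. 3 of Ref. [12], Secs. 6–7 of Ref. [13], and Refs. [14,15], with the norms written as pointwise bounds. We take zero mass. A positive mass is needed there only in the last RG step, which we never perform.

At scale $i$ the torus consists of $\mathcal N=(L/\ell^i)^4$ blocks $B$. From (R2) on we use block units, in which lengths are divided by $\ell^i$ and fields are multiplied by $\ell^i$. Let $\|\phi\|$ be the maximum of $|\nabla^q\phi|$ over the torus and over $0\le q\le q_0$, with $q_0$ fixed. Let $d_B$ be the same maximum restricted to $q\ge1$ and to a cube $B^*\supset B$ of bounded size. Put $\Theta_B=e^{\eta d_B^2}$ and $\Theta^X=\prod_{B\subset X}\Theta_B$. The constant $\eta$ is proportional to $\ell_0^{-2}$, where $\ell_0$ normalizes the field norms of Ref. [14]. It may be fixed as small as desired once $\ell$ is chosen.

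**(R1)** In lattice units, $(-\Delta_{\mathbb Z^4})^{-1}=\sum_{i\ge1}C_i$. Each $C_i$ is positive semidefinite and lattice symmetric, vanishes at distances of at least $\ell^i/2$, and obeys $|\nabla^qC_i|\le C_q\ell^{-i(2+q)}$. The covariance of $\xi$ is $w_i=\sum_{k\le i}C_k$.

**(R2)** As long as the flow stays in its domain,
$$
\mathbb E_\xi e^{-V_0(\phi+\xi)}=e^{-e_iL^4}\sum_XK(X)\prod_{B\not\subset X}e^{-V(B)}[1+W(B)]. \tag{26}
$$
The sum is over unions of blocks, $K(\emptyset)=1$, and $K$ factorizes over connected components. The constants satisfy $|e_{i+1}-e_i|\le C\ell^{-4i}$. The term $V(B)$ is the average over $B$ of $\frac{\lambda_i}4|\phi|^4+\frac{\mu_i}2|\phi|^2-\frac{z_i}2\phi\cdot\Delta\phi$, with couplings independent of $N$.

The O($n$)-invariant polynomial $W(B)$ has degree six in the $\nabla^q\phi$ on $B^*$. Its coefficients are $N$-independent quadratic forms in $(\lambda_i,\mu_i,z_i)$, whose norms have a bounded sum. The total $W=\sum_BW(B)$ is translation invariant. In lattice units its sextic part is $\frac12\lambda_i^2\sum_{\bf r,r'}w_i({\bf r-r'})|\phi_{\bf r}|^2|\phi_{\bf r'}|^2\phi_{\bf r}\cdot\phi_{\bf r'}$.

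**(R3)** For connected $X$ with $|X|$ blocks, put $k_X=\lambda_i^{a(|X|-16)_+}$, where $a>0$ is fixed. For $0\le q\le9$, the $q$-th derivative of $K(X)$ in a direction of unit norm is at most $C\lambda_i^3k_X$ at $\phi=0$. At any $\phi$ it is at most $C\lambda_i^{(3+q)/4}k_X\Theta^X$.

**(R4)** After a change of variables that is the identity plus a bounded quadratic map, and is trivial at $i=0$, the flow reads
$$
\begin{aligned}
\check\lambda_{i+1}&=\check\lambda_i-\beta_i\check\lambda_i^2+R^\lambda,\qquad \check z_{i+1}=\check z_i-\theta_i\check\lambda_i^2+R^z,\\
\check\mu_{i+1}&=\ell^2\check\mu_i(1-\gamma\beta_i\check\lambda_i)+\Pi_i(\check\lambda_i,\check z_i)+R^\mu .
\end{aligned}
$$
Here $\Pi_i$ is a polynomial of degree two, all coefficients are bounded, and $\sum_{i<j}\beta_i=(n+8)\sum_{\bf r}w_j({\bf r})^2$.

The remainders $R$ and the next coordinate $K_{i+1}$ are $O(\lambda_i^3)$, and their derivatives in the couplings are $O(\lambda_i^2)$. Also $\|D_KR\|\le C$ and $\|D_KK_{i+1}\|\le1$, and second derivatives are bounded by a fixed power of $1/\lambda_i$.

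The flow starts from $\lambda_0=A^2\lambda_{\rm B}$, $\mu_0=A\nu$ and $z_0=A-1$, with no remainder. At $t=0$ it exists at all scales, with $\lambda_i\asymp1/(1+i)$ and $\mu_i,z_i=O(\lambda_i)$. The domain is convex and allows all couplings within $c\lambda_i$ of this trajectory.

**(R5)** At $t=0$, add local fields coupled to one component of $\varphi_0$ and $\varphi_{\bf r}$, and keep the first order in each. If $r\ge C\ell^i$, Eq. (26) still holds, and the local fields couple to $\phi$ in $V$ with coefficients $1+O(\lambda_i)$ [15]. Each derivative in a local field multiplies the bounds on $W(B)$ and $K(X)$ by at most $C/\lambda_i$. It vanishes unless $B$ or $X$ lies within a bounded distance of the corresponding point.

The bound on $\Gamma_\infty$ in (12) follows from (R1). In lattice units, the zero-mean torus Green function minus the $\mathbb Z^4$ one equals $\int_0^\infty[\sum_{{\bf m}\ne0}p_v({\bf r}+L{\bf m})-L^{-4}]\,dv$, with $p_v$ the lattice heat kernel. The stated properties of $D$ follow from the local central limit theorem and the Gaussian bounds on differences of $p_v$.

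### B. Proof of Lemma 1

Within its range, $w_j$ differs from the $\mathbb Z^4$ Green function by $O(\ell^{-2j})$. Hence $\sum w_j^2=j\ln\ell/(8\pi^2)+O(1)$. Summing $1/\check\lambda_{i+1}-1/\check\lambda_i=\beta_i+O(\lambda_i)$ gives the formula for $1/\lambda$, since $j\ln\ell=\ln L+O(\ln\ln L)$.

Let a tilde denote the difference between the trajectories at $t$ and at $0$, in the variables of (R4). Initially only $\tilde\mu_0=At$ is non-zero. While $|\tilde\mu_i|\le c\lambda_i$, we claim
$$
\|\tilde K_i\|\le C_1\lambda_i^2|\tilde\mu_i|,\qquad |\tilde\lambda_i|,|\tilde z_i|\le C_2\lambda_i^2|\tilde\mu_i|.
$$
These bounds at scale $i$, together with (R4), give
$$
\tilde\mu_{i+1}=\ell^2\tilde\mu_i\,(\check\lambda_{i+1}/\check\lambda_i)^\gamma\,[1+O(\lambda_i^2)]. \tag{27}
$$
They also give $\|\tilde K_{i+1}\|\le(C+C_1)\lambda_i^2|\tilde\mu_i|$ and $|\tilde\lambda_{i+1}|,|\tilde z_{i+1}|\le(2C_2+C+CC_1)\lambda_i^2|\tilde\mu_i|$. With $C_1\ge C$ and $C_2\ge C+CC_1$, the factor $\ell^2$ in (27) closes the induction.

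Since $\sum\lambda_i^2<\infty$, we get $|\tilde\mu_i|\asymp|t|\ell^{2i}\lambda_i^\gamma$. For $i\le j$ this is at most $CT(\delta^4/\lambda)^{1/2}\lambda_i$, so the flow stays in its domain.

To identify the constant, take $i_0=\lfloor\epsilon_0j\rfloor$ with $\epsilon_0>0$ small. By the second-derivative bounds, $\tilde\mu_{i_0}$ differs from its linearization in $t$ by a relative amount $O(C^{i_0}|t|)=O(1/L)$. The linearization obeys (27) with summable errors independent of $t$. It thus equals $c_0t\ell^{2i_0}\check\lambda_{i_0}^\gamma[1+O(\lambda_{i_0})]$ for some $c_0>0$. The steps from $i_0$ to $j$ add a relative error $\sum_{i\ge i_0}O(\lambda_i^2)=O(\lambda)$. Undoing the change of variables completes the proof.

### C. Proof of Lemma 2

*Gaussian bounds.* At every scale $i\le j$, for $\eta$ small,
$$
\|\Theta^X\|_{12}\le2^{|X|},\qquad \mathbb P(\|\psi\|>v)\le C\mathcal Ne^{-cv^2}. \tag{28}
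$$
To see this, note that $d_B$ does not depend on $y$. The discrete Sobolev inequality bounds $\sum_{B\subset X}d_B^2$ by a quadratic form in the $\nabla^q\psi$ with $1\le q\le q_0+4$. By (12) this form has mean at most $C|X|$.

Its eigenvalues relative to the covariance are at most $C\max_q\sup_p|p|^{2q}\hat\Gamma(p)$, in block units. This is bounded, by $\hat\Gamma\le\hat p^{-2}$ for $|p|\le1$ and by (R1) for $|p|>1$. The Gaussian determinant formula then gives the first bound. The same Sobolev argument on one block, now including $q=0$, gives a Gaussian tail. A union bound gives the second estimate.

When $\mathcal N\asymp1/\lambda$, it follows that $\mathbb Ee^{C\|\psi\|}=\tilde O(1)$ for every $C$. Expanding the product also gives $\|\prod_B(1+C\lambda\Theta_B)\|_{12}\le(1+2C\lambda)^{\mathcal N}=O(1)$.

*Pointwise bounds.* Let $a_B^4$ be the average of $|\phi|^4$ over $B$. By (R2),
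$$
V(B)\ge\tfrac\lambda4a_B^4-C\lambda(a_B^2+d_B^2),\qquad |W(B)|\le C\lambda^2(1+a_B+d_B)^6 .
$$
The second bound implies $1+|W(B)|\le e^{C\lambda(1+a_B)^3}(1+C\lambda^2d_B^6)$. Therefore
$$
e^{-V(B)}[1+|W(B)|]\le e^{-\lambda a_B^4/10}(1+C\lambda\Theta_B). \tag{29}
$$
Put $P=1+\|\phi\|$. As in Ref. [14], Taylor's formula with a ninth-order remainder turns (R3) into
$$
|K(X)|\le Ck_X\Theta^X\min\{\lambda^{3/4},\lambda^3P^9\} \tag{30}
$$
for connected $X$. The minimum is also at most $\lambda P$, a weighted geometric mean of its two arguments.

*Part (a).* Here $\mathcal N\asymp1/\lambda$, $P\le1+C|x|+\|\psi\|$ and $a_B\ge c|x|-\|\psi\|$. If $|X|\le\mathcal N/2$, then for every $J'$,
$$
\prod_{B\not\subset X}e^{-\lambda a_B^4/10}\le e^{-c(c|x|-\|\psi\|)_+^4}\le C_{J'}\,e^{-J'|x|+CJ'\|\psi\|}. \tag{31}
$$
For $X=\emptyset$, Eqs. (28), (29) and (31) give the bound on $\|e^{-V}\|_4$. They also show that replacing $\prod[1+W(B)]$ by $1+W$ costs $\tilde O(\lambda^2)e^{-J|x|}$. Indeed, the difference is at most $(\sum|W(B)|)^2\prod[1+|W(B)|]$, and $\sum|W(B)|\le C\lambda P^6$.

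Now let $X$ have $k\ge1$ components. In (30), use $\lambda^3P^9$ for one component and $\lambda P$ for the others. Since $P^k\le k!\,C_3^{-k}e^{C_3P}$ for any $C_3>0$,
$$
|K(X)|\le\lambda^2P^8e^{C_3P}\,k!\,(C\lambda/C_3)^k\,\Theta^X\prod_{X'}k_{X'},
$$
where $X'$ runs over the components.

At most $C^v$ connected sets of $v$ blocks contain a given block. Hence the sum of $2^{|X|}\prod k_{X'}$ over all $X$ with $k$ components is at most $(C\mathcal N)^k/k!$. Since $\lambda\mathcal N=O(1)$, the sum over $k$ converges for a large fixed $C_3$. Hölder's inequality and (31), with $J'$ large, bound all terms with $0<|X|\le\mathcal N/2$ by $\tilde O(\lambda^2)e^{-J|x|}$.

For $|X|>\mathcal N/2$, use $|K(X)|\le(C\lambda^c)^{|X|}\Theta^X$, which also follows from (30). These terms have total norm at most $(C\lambda^{c/2})^{\mathcal N}$. For large $L$ and $|x|\le1/\lambda$, this is below $\lambda^2e^{-J|x|}$. This proves (a). Together with (16), it also shows that the weight has total mass bounded below.

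*Part (b).* Let $y$ be in the units of Sec. III, with $\lambda^{-5/4}/4\le|y|\le2L^2$. Use (26) at the earlier scale $i$ at which $\mathcal N\asymp|y|$. There $\lambda_i\asymp\lambda$, and the constant field has size $\bar y\asymp|y|^{3/4}$ in block units. Both the prefactor $e^{(e_j-e_i)L^4}$ and the total norm of the terms in (26) are at most $C^{\mathcal N}$.

By (28), the event $\|\psi\|>\bar y/2$ has probability at most $e^{-c|y|^{3/2}}$. Off this event, (29) supplies a factor $e^{-c\lambda|y|^3}$ in every term where $X$ is not the whole torus. The one remaining term is at most $(C\lambda^c)^{\mathcal N}$. So the scale-$i$ density is at most $e^{-c|y|}$ near $y$.

At every scale, $y$ differs from $\Phi$ by an independent Gaussian of variance $o(1)$. The same bound therefore holds for the probability that $\Phi$ lies in a unit ball in this range.

For $|\Phi|\ge L^2$, use the stability bound $\langle e^{c\sum|\varphi_{\bf r}|^4}\rangle\le e^{CL^4}$ in lattice units, together with $\sum|\varphi_{\bf r}|^4\ge|\Phi|^4$. Altogether, $|y|$ exceeds $v\ge\lambda^{-5/4}$ with probability at most $e^{-cv}$. Since $\lambda^{-5/4}\gg\ln L$, this proves (b) for $e^{J|x|}$. The stability bound also shows that the other two observables have second moments polynomial in $L$, so the Cauchy–Schwarz inequality finishes the proof.

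*Part (c).* Differentiate (26) in the two local fields. When both derivatives act on factors $e^{-V(B)}$, part (a) and (R5) give $\phi_0\cdot\phi_{\bf r}\,e^{-V}$ up to $\tilde O(\lambda)e^{-J|x|}$, in block units.

In every other term, a derivative acts on a factor $W(B)$ or $K(X)$ anchored at one of the two points. For $r\ge C\ell^j$, no $W(B)$ can receive both derivatives. By (R5), each differentiated factor is at most $C\lambda P^9$, multiplied by $k_X\Theta^X$ in the case of $K$. The sum over its position is bounded. The remaining factors are estimated as in (a), and the total is $\tilde O(\lambda)e^{-J|x|}$. Returning to the units of Sec. III multiplies this by $\delta^{-2}\asymp\lambda^{-1/2}$, which proves (c).

### D. Lattice sums

Jacobi's four-square theorem gives
$$
\sum_{{\bf m}\ne0}|{\bf m}|^{-2v}=8(1-4^{1-v})\zeta(v)\zeta(v-1).
$$
At $v=3$ this yields $\sum_{p\ne0}|p|^{-6}=5\zeta(3)/(256\pi^4)$, and hence $\kappa$. By the heat-kernel representation, the continuation to $v=1$ equals $-4\pi^2\alpha$. Its value is $-8\ln2$, so $\alpha$ is the known shape coefficient of the hypercube [16].

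For $G(\frac12,0,0,0)$, note that the average of $(-1)^{m_1}$ over coordinate permutations is one minus half the number of odd coordinates. Sorting vectors by $|{\bf m}|^2$ modulo 4 and using Jacobi's theorem again,
$$
\sum_{{\bf m}\ne0}\frac{(-1)^{m_1}}{|{\bf m}|^{2v}}=4\beta_{\rm D}(v)\beta_{\rm D}(v-1)-8\cdot4^{-v}\eta_{\rm D}(v)\eta_{\rm D}(v-1),
$$
where $\beta_{\rm D}$ and $\eta_{\rm D}$ are the Dirichlet beta and eta functions. Continuation to $v=1$ gives $4\pi^2G(\frac12,0,0,0)=\pi/2-\ln2$.
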